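\documentclass[10pt]{article}
\usepackage[margin=3.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{pro}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{exa}[teo]{Example}
\newtheorem{rem}[teo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\gd}{\dim_v}

\begin{document}

\title{\normalsize\scshape Constant Terms and the Monotonicity of
Kazhdan-Lusztig Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent The constant terms of the homomorphisms from an indecomposable
Soergel bimodule to the standard bimodules form a family of subspaces of one
graded vector space. We show that these subspaces are nested along the Bruhat
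order and that their graded dimensions are the Kazhdan-Lusztig polynomials.
This gives a short proof of monotonicity for every Coxeter system.
\end{abstract}

\section{Introduction}

Kazhdan and Lusztig \cite{KL} attached a polynomial $P_{x,w}(q)\in\Z[q]$ to
every pair of elements $x,w$ of a Coxeter group $W$. For Weyl groups, these
KL-polynomials record the composition multiplicities of Verma modules and the
local intersection cohomology of Schubert varieties. A general Coxeter group
has no Schubert varieties, and the nonnegativity of the coefficients remained
open until the work of Elias and Williamson \cite{EW}.

\medskip
Their proof concerns bimodules over a polynomial ring $R$ on which $W$ acts.
Soergel \cite{So} constructed an indecomposable bimodule $B_w$ for each
$w\in W$, and showed that the homomorphisms from $B_w$ to the standard bimodule
$R_x$ form a graded free $R$-module. Soergel's conjecture, which is the theorem
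proved in \cite{EW}, says that the graded rank of this module is $P_{x,w}$.

\medskip
Monotonicity is the stronger assertion that
\begin{equation}\label{mono}
P_{x,w}(q)-P_{y,w}(q)\in\N[q]\qquad\text{whenever } x\le y\le w
\end{equation}
in the Bruhat order. It was proved by Irving \cite[Corollary 4]{Ir} for finite
Weyl groups, by Braden and MacPherson \cite[Corollary 3.7]{BM} for finite and
affine Weyl groups, and by Plaza \cite{Pl} for all Coxeter groups. Baine
\cite{Ba} has proved an analogue for the inverse KL-polynomials.

\medskip
We know of two earlier routes to the general case. Each starts from \cite{EW}
and adds a further theory in order to compare $x$ with $y$. Plaza uses
Libedinsky's double leaves basis \cite{Li} and its cellularity to interpret
KL-polynomials as graded decomposition numbers. He then constructs a map
between two cell modules and shows by triangularity that it is an injective
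homomorphism. The other route carries over the surjections between reduced
stalks found in \cite{BM}. Its last step is short, but it needs the
Braden-MacPherson sheaves on the Bruhat moment graph, their extension
properties, and Fiebig's theorem \cite{Fi} identifying their global sections
with Soergel bimodules (see \cite[Section 6.2]{BP} for an overview).

\medskip
In this paper we deduce \eqref{mono} directly from the rank formulas that give
positivity. A homomorphism $B\to R_x$ is an $R$-valued function on $B$, and we
keep only the constant terms of its values. Since $W$ does not change constant
terms, the resulting spaces $F_x(B)$ lie in one vector space, independent of
$x$. We prove that
\[
\gd F_x(B_w)=P_{x,w}(q),\qquad\text{and}\qquad
F_y(B_w)\subseteq F_x(B_w)\quad\text{if } x\le y .
\]
Each statement is a short induction based on one lemma about a single simple
reflection. No bases, braid morphisms, cellular algebras or sheaves are needed,
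and there is no comparison map to construct, because the comparison is an
inclusion. We do rely on \cite{EW}, as the earlier proofs do; note that the case
$y=w$ of \eqref{mono} already implies positivity.

\medskip
The closest earlier work is \cite{Pl}. The idea of embedding
$\Hom(B,R_y)\otimes_R\R$ in $\Hom(B,R_x)\otimes_R\R$ is due to Plaza, and is
dual to the idea of Braden and MacPherson. The exact sequence in Lemma
\ref{key} is the usual rank one sequence of Soergel's theory, and obtaining
surjectivity from his rank formula is a familiar device (see, e.g.,
\cite[Section 3]{XZ}). What we add is the placement of all these spaces inside
a common one, and the two inductions that this makes possible.

\medskip
Section 2 fixes notation and states the results that we quote. Section 3
introduces the spaces $F_x(B)$ and proves the lemma on simple reflections.
Their graded dimensions are computed in Section 4. The inclusions, and with
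them monotonicity, are proved in Section 5.

\section{Soergel bimodules}

This section collects the background. The only deep result used in the paper is
Theorem \ref{input}.

\subsection{Graded vector spaces}

Our graded real vector spaces $M=\bigoplus_{k\in\Z}M_k$ have
finite-dimensional components, which vanish for $k\ll0$. We put
\[
\gd M=\sum_k(\dim M_k)\,v^k\in\Z((v)),\qquad q=v^{-2},
\]
and we write $f\preceq g$ if $g-f$ has nonnegative coefficients. A linear map
$\delta:M\to N$ of degree $2$ satisfies
\begin{equation}\label{nullity}
\gd M=\gd\ker\delta+q\,\gd\im\delta .
\end{equation}

\subsection{The Hecke algebra and the Bruhat order}

Let $(W,S)$ be a Coxeter system with identity $e$, length function $l$ and
Bruhat order $\le$. The interval $[e,w]$ and its KL-polynomials depend only on
the parabolic subgroup generated by the letters of a reduced expression of $w$.
We may therefore assume that $S$ is finite. We need the lifting property
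\cite[Proposition 2.2.7]{BB} in the following form, where $s\in S$:
\begin{equation}\label{lifting}
\text{if } x\le y \text{ and } ys<y,\quad\text{then}\quad \min(x,xs)\le ys .
\end{equation}

The Hecke algebra $\mathcal H$ has a $\Z[v,v^{-1}]$-basis $\{T_x\}_{x\in W}$,
with $T_e=1$ and
\begin{equation}\label{hecke}
T_{xs}(1+T_s)=T_{xs}+T_x,\qquad T_x(1+T_s)=q\,(T_{xs}+T_x)\qquad\text{if } xs<x .
\end{equation}
Its Kazhdan-Lusztig basis consists of the elements
$\underline H_w=v^{l(w)}\sum_xP_{x,w}(q)T_x$.

\subsection{Bott-Samelson bimodules and their characters}

Let $V$ be the real reflection faithful representation of $W$ used in
\cite[Proposition 2.1]{So} and \cite[Section 3.1]{EW}. Let $R$ be the ring of
polynomial functions on $V$, graded with $V^*$ in degree $2$, and let $R^+$ be
the ideal of polynomials with zero constant term. For $s\in S$, choose an
equation $\alpha_s\in V^*$ of the hyperplane fixed by $s$, and let $R^s$ be the
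ring of $s$-invariants. Then
\[
s(\alpha_s)=-\alpha_s,\qquad \alpha_s^2\in R^s,\qquad R=R^s\oplus R^s\alpha_s .
\]

All bimodules are graded $R$-bimodules, finitely generated on each side. We
write $\theta_sB=B\otimes_{R^s}R$. The \emph{Bott-Samelson bimodules} are
\[
BS(s_1,\dots,s_k)=\theta_{s_k}\cdots\theta_{s_1}R
=R\otimes_{R^{s_1}}R\otimes_{R^{s_2}}\cdots\otimes_{R^{s_k}}R ,
\]
for arbitrary $s_1,\dots,s_k\in S$ and $k\ge0$. We do not shift their gradings.

For a bimodule $B$, let $B^\vee$ be the graded space of left $R$-linear maps
$B\to R$. A map has degree $k$ if it raises degrees by $k$. We make $B^\vee$ a
bimodule by $(f\phi g)(b)=f\phi(bg)$. For $x\in W$, put
\[
E_x(B)=\{\phi\in B^\vee \mid \phi f=x(f)\phi\ \text{ for all } f\in R\},
\qquad
p_x(B)=\gd\bigl(E_x(B)/R^+E_x(B)\bigr).
\]
Thus $E_x(B)=\Hom(B,R_x)$ is the space of bimodule homomorphisms of all degrees
to the \emph{standard bimodule} $R_x$, which is $R$ with its right action
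twisted by $x$.

\begin{teo}[Soergel \cite{So}, Elias and Williamson \cite{EW}]\label{input}
\leavevmode
\begin{enumerate}
\item[\rm(a)] If $B=BS(s_1,\dots,s_k)$, then each $E_x(B)$ is a graded free
left $R$-module of finite rank, and
$\sum_xp_x(B)\,T_x=(1+T_{s_1})\cdots(1+T_{s_k})$.
\item[\rm(b)] For each $w\in W$ there is a direct summand $B_w$ of a
Bott-Samelson bimodule such that $p_x(B_w)=P_{x,w}(q)$ for all $x\in W$.
\end{enumerate}
\end{teo}

\begin{rem}
Here is how to read this statement in the sources. By \cite[Theorem 1.10]{So},
there is a ring homomorphism $\epsilon$ from $\mathcal H$ to the split
Grothendieck ring of bimodules that sends $v$ to a grading shift of $R$ and
$1+T_s$ to $[R\otimes_{R^s}R]$. By \cite[Theorem 5.3]{So}, the map
$[B]\mapsto\sum_xp_x(B)T_x$ is a left inverse of $\epsilon$. Freeness is part
of \cite[Theorem 5.15]{So}. (Soergel uses the right action on $E_x(B)$, which
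differs from the left action by the graded automorphism $x$ of $R$.) This gives
(a). Part (b) is \cite[Theorem 1.1]{EW}, which in our grading reads
$[B_w]=\epsilon(v^{-l(w)}\underline H_w)$.
\end{rem}

By (a) and \eqref{hecke}, every Bott-Samelson bimodule $B$ satisfies
\begin{align}
\gd E_x(B)&=p_x(B)\,\gd R &&\text{for all } x\in W, \label{free}\\
p_x(\theta_sB)=p_{xs}(\theta_sB)&=p_{xs}(B)+q\,p_x(B) &&\text{if } xs<x .
\label{rec}
\end{align}

\section{Constant terms}

In this section we define the spaces $F_x(B)$ and study their behaviour with
respect to a simple reflection.

Let $B^*$ be the finite-dimensional graded space of left $R$-linear maps
$B\to R/R^+=\R$. It is a right $R$-module by $(\lambda g)(b)=\lambda(bg)$. For
$\phi\in B^\vee$, define $\overline\phi\in B^*$ by letting $\overline\phi(b)$
be the constant term of $\phi(b)$. The map $\phi\mapsto\overline\phi$ preserves
degrees, commutes with the right action of $R$, and kills $R^+B^\vee$.

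\begin{defi}
For $x\in W$ and $s\in S$, let
\[
E^s_x(B)=\{\phi\in B^\vee \mid \phi f=x(f)\phi\ \text{ for all } f\in R^s\}.
\]
We denote by $F_x(B)$ and $F^s_x(B)$ the images of $E_x(B)$ and $E^s_x(B)$
under $\phi\mapsto\overline\phi$. They are graded subspaces of $B^*$.
\end{defi}

\begin{exa}
For $B=R\otimes_{R^s}R$, the modules $E_e(B)$ and $E_s(B)$ are generated by
$f\otimes g\mapsto fg$ and $f\otimes g\mapsto f\,s(g)$, respectively. They
intersect in zero, but $F_e(B)=F_s(B)$.
\end{exa}

All these spaces are compatible with direct sums of bimodules. Since $x$ and
$xs$ agree on $R^s$, we have
\begin{equation}\label{coset}
E^s_x(B)=E^s_{xs}(B),\qquad F^s_x(B)=F^s_{xs}(B).
\end{equation}
Moreover, restriction along $B\to\theta_sB$, $b\mapsto b\otimes1$, gives a
degree-preserving isomorphism and a degree-preserving surjection
\begin{equation}\label{res}
E_x(\theta_sB)\xrightarrow{\ \sim\ }E^s_x(B),\qquad
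F_x(\theta_sB)\twoheadrightarrow F^s_x(B).
\end{equation}
Indeed, the inverse of the first map sends $\psi$ to
$b\otimes f\mapsto x(f)\psi(b)$, and restriction commutes with taking constant
terms.

\begin{lem}\label{key}
Let $B$ be a Bott-Samelson bimodule, $x\in W$ and $s\in S$. Then
\[
F^s_x(B)\,\alpha_s\subseteq F_x(B),\qquad\text{with equality if } xs<x .
\]
The subspace $F_{xs}(B)$ of $F^s_x(B)$ is killed by $\alpha_s$.
\end{lem}

\begin{proof}
Write $\alpha=\alpha_s$. For $\psi\in E^s_x(B)$, put
\[
\delta\psi=\psi\alpha+x(\alpha)\psi\in E^s_x(B).
\]
As $\alpha^2\in R^s$, we have $\psi\alpha^2=x(\alpha)^2\psi$, and therefore
$(\delta\psi)\alpha=x(\alpha)\,\delta\psi$. Since $R^s$ and $\alpha$ generate
$R$, this shows that $\delta\psi\in E_x(B)$. Also, $\delta\psi=0$ means that
$\psi\alpha=xs(\alpha)\psi$, which by \eqref{coset} means that
$\psi\in E_{xs}(B)$. So we have an exact sequence
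\[
0\longrightarrow E_{xs}(B)\longrightarrow E^s_x(B)
\xrightarrow{\ \delta\ }E_x(B),
\]
in which $\delta$ has degree $2$. If $xs<x$, then \eqref{nullity},
\eqref{res}, \eqref{free} and \eqref{rec} give
\[
q\,\gd\im\delta=\bigl(p_x(\theta_sB)-p_{xs}(B)\bigr)\gd R
=q\,p_x(B)\gd R=q\,\gd E_x(B),
\]
so in this case $\delta$ is surjective. Finally,
$\overline{\delta\psi}=\overline\psi\,\alpha$ because $x(\alpha)\in R^+$. All
the assertions now follow by taking constant terms.
\end{proof}

\section{KL-polynomials as graded dimensions}

We now show that passing to constant terms preserves the graded rank.

\begin{teo}\label{dimension}
If $B$ is a direct summand of a Bott-Samelson bimodule, then
$\gd F_x(B)=p_x(B)$ for all $x\in W$. In particular,
$\gd F_x(B_w)=P_{x,w}(q)$.
\end{teo}

\begin{proof}
The space $F_x(B)$ is a quotient of $E_x(B)/R^+E_x(B)$, so
\begin{equation}\label{upper}
\gd F_x(B)\preceq p_x(B).
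\end{equation}
Both sides are additive in $B$. Hence equality for a direct sum forces equality
for each summand, and it suffices to treat $BS(s_1,\dots,s_k)$. We use
induction on $k$.

For $B=R$ we have $p_e(R)=1$ and $p_x(R)=0$ for $x\ne e$. The identity map has
a nonzero image in $F_e(R)$, so \eqref{upper} is an equality.

Suppose that the result holds for a Bott-Samelson bimodule $B$, and let
$s\in S$. Every element of $W$ belongs to a pair $\{x,xs\}$ with $xs<x$. By
Lemma \ref{key}, the action of $\alpha_s$ is a surjection
$F^s_x(B)\to F_x(B)$ of degree $2$ whose kernel contains $F_{xs}(B)$. For
either $z\in\{x,xs\}$, we obtain from \eqref{coset}, \eqref{res} and
\eqref{nullity} that
\[
\gd F_z(\theta_sB)\succeq\gd F^s_x(B)\succeq\gd F_{xs}(B)+q\,\gd F_x(B).
\]
By the inductive hypothesis and \eqref{rec}, the right side is
$p_z(\theta_sB)$. Together with \eqref{upper}, this proves the result for
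$\theta_sB$. The last assertion follows from Theorem \ref{input}(b).
\end{proof}

\section{Monotonicity}

It remains to compare the subspaces attached to different elements of $W$.

\begin{pro}\label{nested}
If $B$ is a direct summand of a Bott-Samelson bimodule and $x\le y$, then
$F_y(B)\subseteq F_x(B)$.
\end{pro}

\begin{proof}
The inclusion passes to direct summands, so it suffices to prove it for
Bott-Samelson bimodules. We do so for all of them at once, by induction on
$l(y)$. If $y=e$, then $x=e$ and there is nothing to prove.

Otherwise choose $s\in S$ with $ys<y$, and put $z=\min(x,xs)$. Then $z\le ys$
by \eqref{lifting}. The inductive hypothesis, applied to $\theta_sB$, gives
$F_{ys}(\theta_sB)\subseteq F_z(\theta_sB)$. Restricting to $B$ and using
\eqref{res} and \eqref{coset}, we get $F^s_y(B)\subseteq F^s_x(B)$. Now Lemma
\ref{key}, applied to $y$ and to $x$, yields
\[
F_y(B)=F^s_y(B)\,\alpha_s\subseteq F^s_x(B)\,\alpha_s\subseteq F_x(B).\qedhere
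\]
\end{proof}

\begin{teo}
Let $W$ be any Coxeter group, and let $x,y,w\in W$ satisfy $x\le y\le w$. Then
$P_{x,w}(q)-P_{y,w}(q)\in\N[q]$.
\end{teo}

\begin{proof}
By Theorem \ref{dimension} and Proposition \ref{nested},
\[
P_{x,w}(q)-P_{y,w}(q)=\gd\bigl(F_x(B_w)/F_y(B_w)\bigr).
\]
The left side is a polynomial in $q$, and the right side has nonnegative
coefficients.
\end{proof}

\begin{rem}
Theorem \ref{dimension} says that the natural map
$\Hom(B,R_x)\otimes_R\R\to F_x(B)$ is an isomorphism, and this map commutes
with the endomorphisms of $B$. For the Bott-Samelson bimodule of a reduced
expression, the source of the map is, up to a grading shift, one of the cell
modules of \cite[Section 4]{Pl}. Thus Proposition \ref{nested} also gives
embeddings between these cell modules, as in \cite[Section 5]{Pl}.
\end{rem}

\end{document}
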